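# Descriptive complexity of linear time on cellular automata: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grandjean, Olive and Richard showed that a language of $d$-dimensional pictures is accepted in linear time by a nondeterministic cellular automaton if and only if it is definable in existential second-order logic with $d+1$ first-order variables. The variables may also be required to be universal, and the quantified relations to have arity at most $d+1$. We give a short, self-contained proof for every $d\ge1$. Each point of a $(d+1)$-dimensional grid guesses the atomic facts it can see and compares them with its neighbours. One lemma about pebbles on a line shows that these guesses yield a model. It replaces the reduction of arities, the normalization of guessed relations and the normalization of input relations.

**Keywords:** picture languages, cellular automata, linear time, existential second-order logic, local consistency.

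## Introduction

Fagin's theorem [5] identifies NP with existential second-order logic (ESO). On two-dimensional pictures, the monadic part of this logic corresponds to tiling systems [6]. Grandjean, Olive and Richard [10] found a fragment that captures linear time on nondeterministic cellular automata. For $d$-pictures represented on their set of coordinates,

$$\mathrm{NLIN}^d_{\mathrm{ca}}=\mathrm{ESO}(\forall^{d+1},\text{arity }d+1)=\mathrm{ESO}(\text{var }d+1).$$

Their work has a journal version [9]. Deterministic analogues, based on Horn formulas, were later obtained for linear time [1] and real time [8].

The hard direction goes from formulas to automata. If a formula is checked on the grid of assignments to its variables, two obstacles arise.

*(a) Guessed relations.* Distant points of the grid may refer to the same bit, for instance through the atoms $R(x,y)$ and $R(y,x)$. A relation may even have more arguments than the grid has dimensions.

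*(b) Input relations.* The input lies on one face of the grid, but the formula may read it through any variables, in any order.

In [10] these obstacles are removed by successive rewritings of the formula. Arities are reduced, repeated variables and iterated successors are eliminated, and each guessed relation is split into $(d+1)!$ pieces. The input is then transported along a specially built spanning tree of the symmetric group.

### Results

We prove both equalities without these rewritings. Once the first-order quantifiers are universal, the formula is left as it is. Both obstacles become questions about the connectivity of the set of grid points that see a given bit, and Lemma 5 answers them together. No outside theorem is used. The normal form proved in the appendices of [10] comes out as a corollary. The results of [10] on recognizable languages and on hierarchies are not treated here.

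Several ingredients are borrowed.

- Propositions 2 and 3 follow [10], except that Proposition 2 does not assume a speed-up theorem. Two further ideas come from that paper: representing a relation on nondecreasing tuples ("folding"), and moving the input with the help of the extra coordinate.
- Describing a model by the atomic types of its tuples is standard for logics with few variables [7].
- Deducing global from local consistency by connectivity is the principle behind join trees [2].
- The spare pebble in Lemma 5 plays the part of the blank in a sliding puzzle [4]. Marking diagonals by tiles, as in Lemma 8, is a classical device [3].

What this note adds is Lemma 5 and its use in Proposition 6. All comparisons of proofs refer to the text of [10].

## 1. Preliminaries

Throughout, $d\ge1$ is fixed and $k=d+1$. We write $[n]=\{1,\dots,n\}$ and $\mathbf 1=(1,\dots,1)$, and $e_i$ is the $i$-th unit vector. We regard $[n]^k$ as a graph in which $a$ and $a+e_i$ are *adjacent*. A point $a$ is *sorted* if $a_1\le\dots\le a_k$.

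### 1.1. Pictures and coordinate structures

A *$d$-picture* over a finite alphabet $\Sigma$ is a map $p:[n]^d\to\Sigma$, with $n\ge1$. A *$d$-language* is a set of $d$-pictures. By convention, a picture of any dimension takes the special value $\sharp$ outside its domain.

The *coordinate structure* of $p$ is

$$\mathrm{coord}(p)=\big([n],(Q_s)_{s\in\Sigma},<,\mathrm{suc},\min,\max\big).$$

Here $Q_s=p^{-1}(s)$ is $d$-ary, $\min=\{1\}$, $\max=\{n\}$, and $\mathrm{suc}$ is the cyclic successor, so that $\mathrm{suc}(n)=1$. A sentence $\Phi$ *defines* the language $\{p:\mathrm{coord}(p)\models\Phi\}$.

### 1.2. The logics

An ESO sentence has the form $\exists\mathbf R\,\varphi$, where $\mathbf R$ is a list of relation symbols and $\varphi$ is first-order, with equality. The sentence belongs to:

- $\mathrm{ESO}(\text{var }k)$ if $\varphi$ uses only the variables $x_1,\dots,x_k$, which may be requantified;
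- $\mathrm{ESO}(\forall^k)$ if $\varphi=\forall x_1\dots\forall x_k\,\psi$ with $\psi$ quantifier-free;
- $\mathrm{ESO}(\forall^k,\text{arity }k)$ if it is in $\mathrm{ESO}(\forall^k)$ and the symbols of $\mathbf R$ have arity at most $k$.

The first two classes put no bound on arities.

### 1.3. Cellular automata

We use the model of [10]. A *$d$-automaton* is a tuple $(\Sigma,\Gamma,\delta,F)$, where $\Gamma$ is a finite set of states containing $\Sigma$ and $F$, and

$$\delta:\Gamma\times(\Gamma\cup\{\sharp\})^d\to\mathcal P(\Gamma).$$

A *computation* on $p$ is a sequence of pictures $p=p_1,p_2,\dots$ with domain $[n]^d$ such that

$$p_{t+1}(b)\in\delta\big(p_t(b),p_t(b+e_1),\dots,p_t(b+e_d)\big)\quad\text{for all }b\in[n]^d.$$

In particular, a computation cannot continue if one of these sets is empty.

The picture $p$ is *accepted in time $T$* if it has a computation $p_1,\dots,p_{T(n)}$ with $p_{T(n)}(\mathbf 1)\in F$. A language is in $\mathrm{NLIN}^d_{\mathrm{ca}}$ if it is the set of pictures accepted by some $d$-automaton in time $T(n)=cn+c'$, where $c,c'$ are integers and $T(n)>n$ for all $n$.

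## 2. The logical characterization of $\mathrm{NLIN}_{\mathrm{ca}}$

**Theorem 1** ([10]). *For every $d\ge1$ and every $d$-language $L$, the following are equivalent:*

1. *$L\in\mathrm{NLIN}^d_{\mathrm{ca}}$;*
2. *$L$ is definable in $\mathrm{ESO}(\forall^{d+1},\text{arity }d+1)$;*
3. *$L$ is definable in $\mathrm{ESO}(\text{var }d+1)$.*

The implication $2\Rightarrow3$ is trivial. Proposition 2 gives $1\Rightarrow2$, and Propositions 3 and 4 give $3\Rightarrow1$.

**Proposition 2.** *Every language in $\mathrm{NLIN}^d_{\mathrm{ca}}$ is definable in $\mathrm{ESO}(\forall^k,\text{arity }k)$.*

*Proof.* Let $(\Sigma,\Gamma,\delta,F)$ accept the language in time $cn+c'$, and put $f=c+c'-1$. Then $c,f\ge1$, and an accepting computation makes $c(n-1)+f$ steps. Divide them into $n-1$ blocks of $c$ steps and a last block of $f$ steps.

We use variables $\mathbf y=(y_1,\dots,y_d)$ and $t$, and $k$-ary symbols $R_{j,s}$ for $0\le j\le\max(c,f)$ and $s\in\Gamma$. The atom $R_{j,s}(\mathbf y,t)$ means that cell $\mathbf y$ is in state $s$ after $j$ steps of block $t$. Write $\mathbf y^{(i)}$ for $\mathbf y$ with $y_i$ replaced by $\mathrm{suc}(y_i)$. Let $\mathrm{step}_j$ be the disjunction, over all transitions $s'\in\delta(s,s_1,\dots,s_d)$, of

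$$R_{j,s}(\mathbf y,t)\wedge R_{j+1,s'}(\mathbf y,t)\wedge\bigwedge_{i:\,s_i=\sharp}\max(y_i)\wedge\bigwedge_{i:\,s_i\ne\sharp}\big(\neg\max(y_i)\wedge R_{j,s_i}(\mathbf y^{(i)},t)\big).$$

Let $\psi$ be the conjunction of the following conditions:

- for each $j$, exactly one of the atoms $R_{j,s}(\mathbf y,t)$ holds;
- $\min(t)\wedge Q_s(\mathbf y)\to R_{0,s}(\mathbf y,t)$, for each $s\in\Sigma$;
- $\neg\max(t)\to\bigwedge_{j<c}\mathrm{step}_j\wedge\bigwedge_{s\in\Gamma}\big(R_{c,s}(\mathbf y,t)\leftrightarrow R_{0,s}(\mathbf y,\mathrm{suc}(t))\big)$;
- $\max(t)\to\bigwedge_{j<f}\mathrm{step}_j$;
- $\max(t)\wedge\bigwedge_i\min(y_i)\to\bigvee_{s\in F}R_{f,s}(\mathbf y,t)$.

Then $\exists(R_{j,s})\,\forall\mathbf y\,\forall t\,\psi$ says that there is an accepting computation of length $cn+c'$. ∎

**Proposition 3.** *On coordinate structures, every sentence of $\mathrm{ESO}(\text{var }k)$ is equivalent to a sentence of $\mathrm{ESO}(\forall^k)$.*

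*Proof.* In the first-order part, write $\forall$ as $\neg\exists\neg$. Take a subformula $\exists y\,\theta(\mathbf z,y)$ with $\theta$ quantifier-free, where $\mathbf z$ lists the $k-1$ variables other than $y$. Introduce new symbols $W$ and $E$, with the axioms

$$W(\mathbf z,\mathrm{suc}(y))\leftrightarrow\big[\theta(\mathbf z,\mathrm{suc}(y))\vee(\neg\max(y)\wedge W(\mathbf z,y))\big],$$

$$\max(y)\to\big(E(\mathbf z)\leftrightarrow W(\mathbf z,y)\big).$$

The first axiom determines $W(\mathbf z,1)$ when $y=n$, and then the other values of $W$ by induction. So the axioms hold universally if and only if $W(\mathbf z,y)$ means "$\theta(\mathbf z,u)$ for some $u\le y$" and $E(\mathbf z)$ means $\exists y\,\theta$.

Replace the subformula by $E(\mathbf z)$, and repeat until no first-order quantifier remains. Given the axioms, the resulting formula has the truth value of the original first-order part under every assignment. Conjoin it with the axioms, quantify the $k$ variables universally, and quantify the new symbols existentially. ∎

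**Proposition 4.** *Every $d$-language definable in $\mathrm{ESO}(\forall^k)$ is accepted by a $d$-automaton in time $n+2$.*

The next two sections prove this proposition. From now on we fix a sentence $\Phi=\exists\mathbf R\,\forall x_1\dots\forall x_k\,\psi$, with $\psi$ quantifier-free. We also fix $\ell\ge0$ such that every term of $\psi$ has the form $\mathrm{suc}^q(x_i)$ with $q\le\ell$.

## 3. Localization of guessed and input relations

For $a\in[n]^k$, put $a_0=1$ and define the *view* of $a$ by

$$V(a)=[n]\cap\bigcup_{i=0}^{k}\,[a_i,\,a_i+\ell].$$

The view contains $\mathrm{suc}^q(a_i)$ for all $q\le\ell$, since the interval with $i=0$ covers the terms that wrap around. It does not change when $a_1,\dots,a_k$ are permuted.

A *fact* is an expression $R(u_1,\dots,u_r)$, where $R$ is an $r$-ary symbol among $\mathbf R$ and the $Q_s$, and $u_1,\dots,u_r\in[n]$. The point $a$ *sees* this fact if all the $u_j$ are in $V(a)$. So the points that see a fact with set of arguments $B$ form the set

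$$X_B=\{a\in[n]^k: B\subseteq V(a)\}.$$

**An example.** Let $d=1$, $\ell=0$ and $1<u<v$. The fact $Q_s(u)$ is seen on row $u$ and column $u$, which together form a connected set. The fact $R(u,v)$ is seen only at $(u,v)$ and $(v,u)$. These two points are not adjacent, but only one of them is sorted. The lemma below extends both observations to the general case.

**Lemma 5.** *Let $B\subseteq[n]$.*

*(i) Any two sorted points of $X_B$ are joined by a path in $X_B$.*

*(ii) If $|B|<k$, any two points of $X_B$ are joined by a path in $X_B$.*

*Proof.* Regard a point $a$ as a placement of pebbles $1,\dots,k$ on the line $[n]$, with pebble $i$ at $a_i$. Pebbles may share a position. An edge of the grid moves one pebble by one unit.

Put $g_0=1$, and let $g_{j+1}$ be the least element of $B$ greater than $g_j+\ell$, as long as there is one. This defines *posts* $g_1<\dots<g_h$, with $0\le h\le|B|$. The intervals $[g_j,g_j+\ell]$, for $0\le j\le h$, cover $B$. Hence every placement with a pebble on each post belongs to $X_B$.

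Let $a\in X_B$. Each post $g_j$ lies in $V(a)$ and exceeds $1+\ell$, so the interval $[g_j-\ell,g_j]$ contains a pebble. Choose one and call it the *guard* of $g_j$. These $h$ intervals are disjoint, so the guards are distinct and $h\le k$.

For $j=1,\dots,h$ in turn, move the guard of $g_j$ rightwards onto $g_j$. A move from $u<g_j$ to $u+1$ can remove only $u$ from the view. If $u\in B$, then $u\in[g_i,g_i+\ell]$ for some $i<j$, and $u$ is kept in view by $a_0$ or by a guard already in place. So the path stays in $X_B$.

*Case $h=k$.* Only (i) is concerned. If $a$ is sorted, the guard of $g_j$ must be pebble $j$. Thus every sorted point of $X_B$ is joined to $(g_1,\dots,g_k)$.

*Case $h<k$.* Some pebble is *free*, that is, not a guard. A free pebble can walk anywhere without the placement leaving $X_B$. In particular, it can walk to a post and become its guard, which frees the former guard. For $j=1,\dots,h$ in turn, free pebble $j$ in this way if it is a guard, and then let it take over $g_j$. This does not disturb pebbles $1,\dots,j-1$. Finally, send the free pebbles to $1$. Thus every point of $X_B$ is joined to $(g_1,\dots,g_h,1,\dots,1)$. ∎

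A *table* at $a$ assigns a truth value to each fact seen by $a$. If $a'$ is a permutation of the tuple $a$, a table at $a$ gives a truth value to $\psi(a')$: facts are read from the table, and $=$, $<$, $\mathrm{suc}$, $\min$, $\max$ keep their meaning.

**Proposition 6.** *Let $p:[n]^d\to\Sigma$. Then $\mathrm{coord}(p)\models\Phi$ if and only if one can choose a table $\tau_a$ at each $a\in[n]^k$ so that:*

- **(T1)** *tables at adjacent points agree on the facts that both points see;*
- **(T2)** *$\tau_a$ makes $\psi(a')$ true for every permutation $a'$ of $a$;*
- **(T3)** *for $b\in[n]^d$ and $s\in\Sigma$, the table $\tau_{(b,n)}$ makes $Q_s(b)$ true if and only if $p(b)=s$.*

*Proof.* $\boxed{\Rightarrow}$ Take relations witnessing $\Phi$, and give every fact its actual truth value.

$\boxed{\Leftarrow}$ By (T1), the value of a fact is constant along any path of points that see it.

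By Lemma 5(i), all sorted points that see a fact about a symbol of $\mathbf R$ give it the same value. Interpret $\mathbf R$ by these values, and declare false the facts that no sorted point sees.

A fact $Q_s(b)$ has only $d<k$ arguments. By Lemma 5(ii), every point that sees it gives it the same value as $(b,n)$ does. By (T3), this is its value in $\mathrm{coord}(p)$.

So the table at every sorted point agrees with the structure $(\mathrm{coord}(p),\mathbf R)$. Every $a'\in[n]^k$ is a permutation of a sorted point $a$, and (T2) at $a$ shows that $\psi(a')$ holds in this structure. ∎

**Remark.** A table at an unsorted point may disagree with the relations just constructed, and this does no harm. Sorted points appear in the proof but not in (T1)–(T3), so the automaton never has to fold or permute its data.

## 4. From tables to cellular automata

It remains to check (T1)–(T3) with finitely many states.

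### 4.1. Tilings

A *tiling system* consists of a finite set $C$ of *colours*, sets $\Delta_1,\dots,\Delta_k\subseteq C\times(C\cup\{\sharp\})$, and a set of *corner colours* contained in $C$. A *tiling* of $[n]^k$ is a picture $\lambda:[n]^k\to C$ such that $\lambda(\mathbf 1)$ is a corner colour and

$$(\lambda(a),\lambda(a+e_i))\in\Delta_i\quad\text{for all }a\in[n]^k,\ i\in[k].$$

**Lemma 7.** *Fix a tiling system and sets $C_s\subseteq C$ for $s\in\Sigma$. Some $d$-automaton accepts in time $n+2$ exactly those $p:[n]^d\to\Sigma$ for which there is a tiling $\lambda$ of $[n]^k$ with $\lambda(b,n)\in C_{p(b)}$ for all $b$.*

*Proof.* The automaton guesses the layers of $\lambda$, from layer $n$ down to layer $1$. Its set of states is the disjoint union of $\Sigma$, $C$ and $\{\mathsf{yes},\mathsf{no}\}$, and only $\mathsf{yes}$ is accepting. It has only the following transitions.

- A cell in state $s\in\Sigma$ may take any colour $\gamma\in C_s$ with $(\gamma,\sharp)\in\Delta_k$.
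- A cell of colour $\gamma$, with neighbours $\gamma_1,\dots,\gamma_d$, can move only if $(\gamma,\gamma_i)\in\Delta_i$ for all $i\le d$. It may then take any colour $\gamma'$ with $(\gamma',\gamma)\in\Delta_k$. It may instead enter $\mathsf{yes}$ if $\gamma$ is a corner colour, or $\mathsf{no}$ if it is not.

No transition leaves $\mathsf{yes}$ or $\mathsf{no}$. So in a computation $p_1,\dots,p_{n+2}$, the pictures $p_2,\dots,p_{n+1}$ consist of colours. The formula $\lambda(b,t)=p_{n+2-t}(b)$ therefore matches the accepting computations with the required tilings. ∎

### 4.2. Recording the arithmetic

Let $m=\ell+2$, and let $\langle z\rangle=\max(-m,\min(z,m))$ be the truncation of an integer $z$ to $[-m,m]$. For $a\in[n]^k$, put $a_0=1$ and $a_{k+1}=n$. The *profile* of $a$ is the antisymmetric matrix

$$\chi_n(a)=\big(\langle a_i-a_j\rangle\big)_{0\le i,j\le k+1}.$$

Only finitely many profiles occur as $n$ and $a$ vary.

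**Lemma 8.** *There is a tiling system whose only tiling of $[n]^k$ is $\chi_n$, for every $n$.*

*Proof.* Allow exactly the colours, the pairs in each direction (including those with $\sharp$) and the corner colours that occur in some $\chi_n$. Then each $\chi_n$ is a tiling.

Let $\lambda$ be any tiling of $[n]^k$. Fix $i\in[k]$ and $j\ne i$, and call $a$ *good* if the entry $\lambda_{ij}(a)$ equals $\langle a_i-a_j\rangle$. When a step in the grid changes $a_i-a_j$ by $\varepsilon\in\{-1,0,1\}$, this entry passes from $\langle z\rangle$ to $\langle z+\varepsilon\rangle$ for some integer $z$. Hence a step from a good point $a$ leads to a good point if $|a_i-a_j|<m$, and also if the step does not decrease $|a_i-a_j|$.

Every point can be reached from a point with $a_i=a_j$ by steps that increase $|a_i-a_j|$. So it suffices to show that the points with $a_i=a_j$ are good.

- If $j=k+1$, then $a_i=n$, and $(\lambda(a),\sharp)\in\Delta_i$ forces $\lambda_{ij}(a)=0$.
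- If $j\le k$, the point $\mathbf 1$ is good by the corner condition. It is joined to every point with $a_i=a_j$ by a path along which $|a_i-a_j|\le1<m$.

Up to antisymmetry, the only off-diagonal entry left is $\lambda_{k+1,0}$. It is correct too, because it equals $\langle\lambda_{k+1,1}+\lambda_{1,0}\rangle$ in every profile. ∎

### 4.3. Proof of Proposition 4

A *name* is a pair $(i,q)$ with $0\le i\le k$ and $0\le q\le\ell$. At the point $a$ it denotes the number $a_i+q$. Let $N$ be the finite set of expressions $R(\nu_1,\dots,\nu_r)$, where $R$ is an $r$-ary symbol among $\mathbf R$ and the $Q_s$, and the $\nu_j$ are names.

The *code* of a table at $a$ is the set of expressions in $N$ that denote, at $a$, a fact which the table makes true. Every element of $V(a)$ has a name, so at a given point the code determines the table.

The profile of $a$ decides every comparison between $a_i+q$ and $a_j+q'$, for $0\le i,j\le k+1$ and $0\le q,q'\le\ell+1$, because $|q-q'|<m$. It therefore determines the following.

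1. *Which subsets of $N$ are codes of tables at $a$.* This depends only on which names denote numbers at most $n$, and which names denote equal numbers.
2. *Whether a code at $a$ and a code at $a+e_i$ satisfy (T1).* A name at $a+e_i$ denotes a number $a_j+q$ with $q\le\ell+1$. So the profile tells which expressions at the two points denote the same fact.
3. *Whether a code at $a$ satisfies (T2).* To name $\mathrm{suc}^q(a_i)$, start from $(i,0)$ and repeat $q$ times: replace the current name $(j,v)$ by $(0,0)$ if it denotes $n$, and by $(j,v+1)$ otherwise. Each atom of $\psi(a')$ is then either an expression to look up in the code or one of the comparisons above.

Now define a tiling system. Its colours are the pairs $(\chi,K)$, where $\chi$ is a profile and $K\subseteq N$ is, according to $\chi$, the code of a table satisfying (T2). On first components, impose the constraints of Lemma 8. On adjacent colours, also impose (T1), as in item 2. Let $C_s$ be the set of colours $(\chi,K)$ such that, for all $s'\in\Sigma$,

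$$Q_{s'}\big((1,0),\dots,(d,0)\big)\in K\iff s'=s.$$

By Lemma 8, the first components of any tiling are the true profiles. So the tilings of $[n]^k$ correspond exactly to the families of tables satisfying (T1) and (T2). The condition "$\lambda(b,n)\in C_{p(b)}$ for all $b$" is (T3). By Proposition 6, the automaton of Lemma 7 accepts $p$ in time $n+2$ if and only if $\mathrm{coord}(p)\models\Phi$. This proves Proposition 4, and with it Theorem 1. ∎

Applying Propositions 3, 4 and 2 in this order also gives the normal form established in the appendices of [10].

**Corollary 9.** *On coordinate structures of $d$-pictures, every sentence of $\mathrm{ESO}(\text{var }d+1)$ is equivalent to a sentence of $\mathrm{ESO}(\forall^{d+1},\text{arity }d+1)$ whose atoms all have one of the forms*

$$Q_s(x_1,\dots,x_d),\quad R(\mathbf x),\quad R(\mathbf x^{(i)}),\quad\min(x_i),\quad\max(x_i),$$

*where $\mathbf x=(x_1,\dots,x_{d+1})$.*

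## Conclusion

The two proofs compare as follows.

| Step in [10] | Counterpart here |
|---|---|
| Reduction of arities | Lemma 5(i) |
| Removal of repeated variables and iterated successors | Definition of the view, and Lemma 5 |
| Splitting into $(d+1)!$ relations, with coherence conditions | Lemma 5(i) |
| Factorization of permutations and transport of the input | Lemma 5(ii) |
| Elimination of $<$ and $=$ | Lemma 8 |
| Speed-up to real time, stated without proof | Not needed |

The argument also shows where the number $d+1$ comes from. With at most $d+1$ variables, the grid of assignments fits into the space-time diagram of a linear-time computation. With at least $d+1$, an input fact always leaves one pebble free, so every point that needs this fact is connected to the face where the input is written.

## References

[1] N. Bacquey, E. Grandjean, F. Olive. Definability by Horn formulas and linear time on cellular automata. *ICALP 2017*, LIPIcs 80, 99:1–99:14.

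[2] C. Beeri, R. Fagin, D. Maier, M. Yannakakis. On the desirability of acyclic database schemes. *J. ACM* 30(3):479–513, 1983.

[3] D. Giammarresi, A. Restivo. Two-dimensional languages. In *Handbook of Formal Languages*, vol. 3, Springer, 1997.

[4] R. M. Wilson. Graph puzzles, homotopy, and the alternating group. *J. Combin. Theory Ser. B* 16:86–96, 1974.

[5] R. Fagin. Generalized first-order spectra and polynomial-time recognizable sets. In *Complexity of Computation*, SIAM–AMS Proceedings 7, 43–73, 1974.

[6] D. Giammarresi, A. Restivo, S. Seibert, W. Thomas. Monadic second-order logic over rectangular pictures and recognizability by tiling systems. *Inform. and Comput.* 125(1):32–45, 1996.

[7] E. Grädel, P. Kolaitis, M. Vardi. On the decision problem for two-variable first-order logic. *Bull. Symbolic Logic* 3(1):53–69, 1997.

[8] E. Grandjean, T. Grente. Descriptive complexity for minimal time of cellular automata. arXiv:1902.05720, 2019.

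[9] E. Grandjean, F. Olive. A logical approach to locality in pictures languages. *J. Comput. System Sci.* 82, 2016.

[10] E. Grandjean, F. Olive, G. Richard. Descriptive complexity for pictures languages (extended abstract). arXiv:1201.5853, 2012.
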